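\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,fullpage,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hk}{p^{T^*}}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\st}{\mathsf{t}}

\begin{document}

\title{Sharp fluctuations of random walks on critical Galton-Watson trees conditioned to survive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact almost-sure order of the fluctuations of the simple random walk on a critical Galton-Watson tree conditioned to survive, for every offspring distribution in the domain of attraction of a stable law with index $\alpha\in(1,2]$. The exit times, the mean exit times and the maximal displacement obey laws of the iterated logarithm in both directions, and so does the on-diagonal transition density in the upward direction. The downward fluctuations of the transition density are described by an integral test. These results replace the unspecified logarithmic corrections in the bounds of Croydon and Kumagai by the correct ones, and are new for finite variance offspring distributions as well. We also show that their annealed bounds hold for moments of every positive order, which answers three questions that they left open.
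\end{abstract}

\section{Introduction}

This article determines how far the simple random walk on a critical Galton-Watson tree conditioned to survive strays from its typical behaviour. We begin with the notation, most of which is that of \cite{CK}. Let $Z$ be an offspring distribution with $\bE Z=1$ and $\bP(Z=1)\neq1$. We assume that it is in the domain of attraction of a stable law with index $\alpha\in(1,2]$, that is,
\begin{equation}\label{genfun}
f(s):=\bE(s^Z)=s+(1-s)^\alpha L(1-s),\qquad\forall s\in(0,1),
\end{equation}
with $L$ slowly varying at $0$. Every finite variance distribution satisfies this with $\alpha=2$. Write $T$ for the associated ordered Galton-Watson tree, $Z_n$ for the size of its $n$th generation, $H$ for its height and $|T|$ for its number of vertices. By \cite{Slack}, Lemma 2, the probabilities $p_n:=\bP(H\geq n)$ satisfy
\begin{equation}\label{slack}
p_n^{\alpha-1}L(p_n)\sim\frac{1}{(\alpha-1)n}.
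\end{equation}

The tree conditioned to survive, $T^*$, was constructed by Kesten \cite{Kesten}. It has an infinite backbone $\rho=b_0,b_1,b_2,\dots$. The backbone vertices have independent numbers of children with the size-biased law $\bP(\hat Z=k)=k\bP(Z=k)$, and $b_{i+1}$ is a uniformly chosen child of $b_i$. The other children of $b_i$ are the roots of independent copies of $T$, which we call the side trees of $b_i$. We set $\bar F(x):=\bP(\hat Z>x)$.

Given $T^*$, let $X$ be the discrete time simple random walk on it, with law $P_x$ and expectation $E_x$ when started from $x$. The annealed law is $\mathbb{P}:=\int P_\rho(\cdot)\,d\bP$. With $\mu$ the degree measure and $d$ the graph distance, put
\[\hk_m(x,y):=\frac{P_x(X_m=y)}{\mu(\{y\})},\qquad \tau_R:=\min\{m:d(X_0,X_m)=R\}.\]
The natural scales are as follows. Let $v(R):=Rp_R^{-1}$ for integers $R\geq0$, interpolate linearly, and define
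\[a(R):=v(R)/R,\qquad h(R):=Rv(R),\qquad \cI:=h^{-1}.\]
These functions are non-decreasing. By (\ref{slack}), $a$, $v$, $h$ and $\cI$ are regularly varying with indices $\frac1{\alpha-1}$, $\frac\alpha{\alpha-1}$, $\frac{2\alpha-1}{\alpha-1}$ and $\frac{\alpha-1}{2\alpha-1}$ respectively.

The study of $X$ began in \cite{Kesten}. For binomial offspring distributions, Barlow and Kumagai \cite{BK} proved that the return probability of the continuous time walk eventually lies between multiples of $t^{-2/3}(\log\log t)^{-17}$ and $t^{-2/3}(\log\log t)^{3}$, and that it infinitely often falls below a multiple of $t^{-2/3}(\log\log t)^{-1/6}$. General finite variance distributions were treated in \cite{FK}. Under (\ref{genfun}), Croydon and Kumagai \cite{CK} showed that $\tau_R$ and $E_x\tau_R$, the transition density and the maximal displacement are almost surely within unspecified powers of a logarithm of $h(R)$, $v(\cI(m))^{-1}$ and $\cI(m)$ respectively. They also showed that the transition density has downward fluctuations of at least logarithmic order when $\alpha<2$. The survey \cite{ACK} and the recent paper \cite{FHK}, which gives general criteria for fluctuations to occur, describe the wider context. As far as we know, the exact order of the fluctuations has not been found for any offspring distribution.

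Our first result concerns annealed moments. We write $\asymp$ when the ratio of the two sides is bounded away from $0$ and $\infty$.

\begin{thm}\label{annthm}
For every $\beta>0$, uniformly in $R,m\in\mathbb{N}$,
\[\bE\left((E_\rho\tau_R)^\beta\right)\asymp\mathbb{E}\left(\tau_R^\beta\right)\asymp h(R)^\beta,\qquad \bE\left(\hk_{2m}(\rho,\rho)^\beta\right)\asymp v(\cI(m))^{-\beta},\]
\[\mathbb{E}\left(d(\rho,X_m)^\beta\right)\asymp\mathbb{E}\left(\max_{k\leq m}d(\rho,X_k)^\beta\right)\asymp\cI(m)^\beta.\]
\end{thm}

In \cite{CK}, Theorem 1.2, the bounds for the mean exit time, transition density and displacement are proved for $\beta<\alpha-1$, $\beta<1-\alpha^{-1}$ and $\beta<\alpha^{-1}$ respectively, and the case $\beta=1$ of each is left open.

The next two theorems are our main results. Together they give the sharp form of every bound in \cite{CK}, Theorem 1.3. Write $\ell_t:=\log\log t$.

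\begin{thm}\label{lilthm}
There exist constants $\kappa_1,\dots,\kappa_7\in(0,\infty)$, depending only on the law of $Z$, such that the following hold for $\bP$-a.e.\ realisation of $T^*$ and every $x\in T^*$.\\
(a) $P_x$-a.s.,
\[\liminf_{R\to\infty}\frac{\tau_R}{R\,v(R/\ell_R)}=\kappa_1,\qquad\limsup_{R\to\infty}\frac{\tau_R}{h(R)\,\ell_R^2}=\kappa_2.\]
The mean exit times satisfy
\[\liminf_{R\to\infty}\frac{E_x\tau_R}{R\,\ell_R\,v(R/\ell_R)}=\kappa_3,\qquad\limsup_{R\to\infty}\frac{E_x\tau_R}{h(R)\,\ell_R}=\kappa_4.\]
(b) The transition density satisfies
\[\limsup_{m\to\infty}\frac{m\,\hk_{2m}(x,x)}{\ell_m\,\cI(m/\ell_m^2)}=\kappa_5.\]
(c) $P_x$-a.s.,
\[\liminf_{m\to\infty}\frac{\max_{k\leq m}d(x,X_k)}{\cI(m/\ell_m^2)}=\kappa_6,\qquad\limsup_{m\to\infty}\frac{\max_{k\leq m}d(x,X_k)}{\ell_m\,\cI(m/\ell_m)}=\kappa_7.\]
\end{thm}

In particular, the exit times and the displacement have no logarithmic fluctuations, although the volume of balls does when $\alpha<2$. The reason is that a vertex of very large degree opens up new routes to the boundary in proportion to the volume that it adds.

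The lower envelope of the transition density does feel such vertices. Call $g:[1,\infty)\to[3,\infty)$ a gauge if it is non-decreasing, unbounded and slowly varying, and set
\[\Sigma(g):=\sum_{k\geq1}\cI\left(\frac{2^k}{\log g(2^k)}\right)\bar F\left(g(2^k)\,a(\cI(2^k))\right).\]
Only the values of $g$ at large arguments will matter.

\begin{thm}\label{testthm}
For every gauge $g$ there is a deterministic $\Lambda(g)\in[0,\infty]$ such that, $\bP$-a.s.,
\[\liminf_{m\to\infty}g(m)\,v(\cI(m))\,\hk_{2m}(x,x)=\Lambda(g),\qquad\forall x\in T^*.\]
If $\Sigma(g)=\infty$, then $\Lambda(g)=0$. If $\Sigma(g)<\infty$, then
\[c\,\liminf_{m\to\infty}\frac{g(m)}{\ell_m}\leq\Lambda(g)\leq C\,\liminf_{m\to\infty}\frac{g(m)}{\ell_m},\]
where $c,C\in(0,\infty)$ depend only on the law of $Z$.
\end{thm}

\begin{cor}\label{cor}
(a) If $Z$ has finite variance, then, $\bP$-a.s., both
\[\liminf_{m\to\infty}m^{2/3}\ell_m\,\hk_{2m}(x,x)\qquad\mbox{and}\qquad\limsup_{m\to\infty}m^{2/3}\ell_m^{-1/3}\,\hk_{2m}(x,x)\]
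are constants in $(0,\infty)$.\\
(b) If $\alpha<2$, then $\Lambda(g)$ is $\infty$ or $0$ according as $\Sigma(g)$ converges or diverges. For $g(m)=(\log m)^b$, the first case holds if $b>\frac1{\alpha-1}$ and the second if $b<\frac1{\alpha-1}$.\\
(c) If $\alpha<2$ and $L$ has a limit in $(0,\infty)$ at $0$, then, $\bP$-a.s.,
\[\liminf_{m\to\infty}m^{\frac{\alpha}{2\alpha-1}}(\log m)^{\frac1{\alpha-1}}\ell_m^{\,b}\,\hk_{2m}(x,x)=
\begin{cases}\infty,& b>\frac{\alpha}{(\alpha-1)(2\alpha-1)},\\ 0,&\mbox{otherwise.}\end{cases}\]
\end{cor}

We do not identify the constants $\kappa_i$, and we do not consider off-diagonal estimates. For the mass measure of the continuum stable trees, a similar contrast between iterated logarithmic lower densities and logarithmic upper densities is known from \cite{DLG,Duq1,Duq2}.

Section \ref{bpp} contains the branching process estimates. In Section \ref{exit} we obtain tail bounds for exit times from a recursion on the tree, rather than from separate volume and resistance bounds. Section \ref{td} deals with the transition density. There the lower bound comes from replacing a ball by a set that is explored only until it meets obstacles, and the volume of this set is controlled by a truncation in the style of the Fuk--Nagaev inequality. The theorems are proved in Section \ref{fluct}, where, as in \cite{BK,CK}, fluctuations are produced by independent events on disjoint stretches of the backbone.

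\section{Branching process properties}\label{bpp}

From now on $c,C$ denote constants in $(0,\infty)$ that depend only on the law of $Z$ and may change from line to line, and $\gamma:=\alpha-1$. We use standard facts about regular variation from \cite{BGT}, Chapter 1. For example, Potter's bounds give
\begin{equation}\label{potter}
v(xR)\geq cx^{3/2}v(R),\qquad\forall x,R\geq1.
\end{equation}
Since $v$ increases, we also have $\cI(t/x)\geq\cI(t)/x$ for $x\geq1$.

For a vertex $x$ of a rooted tree, $|x|$ is its generation, and $T_x$ (or $T^*_x$) is the subtree formed by $x$ and its descendants. Let $D_i$ be the number of side trees of $b_i$; this is distributed as $D:=\hat Z-1$. The bush $\mathcal{B}_i$ consists of $b_i$ and its side trees. The bushes are i.i.d., and we put $S_n:=\sum_{i<n}|\mathcal{B}_i|$. The probability that $b_i$ has a side tree in a given set of probability $u$ is
\[\phi(u):=1-\bE\left((1-u)^D\right)=1-f'(1-u).\]
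This function is increasing and concave.

\begin{lem}\label{philem}
For $n\in\mathbb{N}$, $x\geq1$ and $u\in(0,1]$,
\[\phi(p_n)\asymp n^{-1},\qquad f''(1-p_n)\asymp(np_n)^{-1},\qquad f'(1-p_n)\geq e^{-C/n},\]
\[\phi(u/x)\leq Cx^{-3\gamma/4}\phi(u),\qquad\bE(\hat Z\wedge x)\leq Cx\phi(1/x).\]
\end{lem}
\begin{proof}
Two applications of the monotone density theorem to (\ref{genfun}) give $\phi(u)\sim\alpha u^{\gamma}L(u)$ and $f''(1-u)\sim\gamma\phi(u)/u$ as $u\to0$. The first four claims follow from (\ref{slack}), Potter's bounds and $p_1<1$. For the last, use $D\wedge x\leq Cx(1-(1-1/x)^D)$ and $x\phi(1/x)\geq\phi(1)>0$.
\end{proof}

We will use the many-to-one identity (see \cite{Kesten,LPP}): for $F\geq0$,
\begin{equation}\label{spine}
\bE\sum_{x\in T,\,|x|=n}F(T,x)=\bE F(T^{[n]},b_n),
\end{equation}
where $T^{[n]}$ is $T^*$ with $T^*_{b_n}$ replaced by an independent copy of $T$. It allows us to prove estimates for $T$ and carry them over to $T^*$.

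\begin{lem}\label{transfer}
If $F$ is a $[0,1]$-valued function of the first $n$ generations of a tree, then
\[\bE F(T^*)\leq C\left(p_n^{-1}\bE(F(T);H\geq n)\right)^{c}.\]
\end{lem}
\begin{proof}
By (\ref{spine}), $\bE F(T^*)=\bE(Z_nF(T))$. For $\beta\in(0,\gamma)$, one has $\bE Z_n^{1+\beta}\leq Cp_n^{-\beta}$ (\cite{FVW}, Lemma 11, restated as \cite{CK}, Lemma 2.1). Apply H\"older's inequality with $\beta=\gamma/2$.
\end{proof}

The next lemma concerns environments of small volume. Let $\cT(n,s)$ be the event that all side trees of $b_0,\dots,b_{n-1}$ have height less than $s$ and that $S_n\leq C_0n/p_s$.

\begin{lem}\label{thin}
There is a choice of $C_0\geq1$ such that the following hold for $n,s\in\mathbb{N}$.\\
(a) $\bP(\cT(n,s))\geq\frac12e^{-Cn/s}$.\\
(b) With probability at least $1-Cn/s$, all side trees of $b_0,\dots,b_{n-1}$ have height less than $s$ and $S_n\leq v(s)$.
\end{lem}
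\begin{proof}
The height condition has probability $f'(1-p_s)^n\geq e^{-Cn/s}$. Since $\bE(|T|;H<s)\leq s$, the conditional mean of each $|\mathcal{B}_i|$ given this condition is at most $1+sf''(1-p_s)/f'(1-p_s)\leq C/p_s$. Both parts follow from Markov's inequality.
\end{proof}

For environments of large volume, let $\cG_0(n)$ be the set of trees with $n\leq H<Kn$ and at least $v(n)$ vertices.

\begin{lem}\label{good}
There is an integer $K$ such that $\bP(T\in\cG_0(n))\geq cp_n$ for all $n\in\mathbb{N}$. Moreover, for $l,s\in\mathbb{N}$, with probability at least $1-e^{-cl}$, at least $cl$ of the side trees of $b_0,\dots,b_{ls-1}$ belong to $\cG_0(s)$.
\end{lem}
\begin{proof}
By \cite{CK}, Lemma 2.4, there are $c_1,c_2>0$ such that $\bP(|T|\geq c_1v(n))\geq c_2p_n$ for all $n$. Take an integer $M\geq1/c_1$, so that $c_1v(Mn)\geq v(n)$. Markov's inequality gives
\[\bP(|T|\geq c_1v(Mn),H<n)\leq \frac{n}{c_1v(Mn)}=\frac{p_{Mn}}{c_1M},\]
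which is at most $c_2p_{Mn}/4$ if $M$ is large. Choosing $K$ so that $p_{Kn}\leq c_2p_{Mn}/4$ for all $n$ proves the first claim. It follows that $s$ consecutive backbone vertices carry a side tree in $\cG_0(s)$ with probability at least $1-(1-\phi(cp_s))^s\geq c$. The second claim is then a binomial estimate.
\end{proof}

We now assemble $2^j$ such trees close to the root, at a cost that is only exponential in $2^j$. (A hierarchical construction serves a similar purpose for long-range percolation in \cite{FHK}.) Fix $n$, call a tree short if its height is less than $n$, and let $l_j:=\lceil n4^{-j}\rceil$. A tree belongs to $\cG_{j+1}(n)$ if it has a vertex $x$ with $|x|<l_j$ such that exactly two children of $x$ have subtrees in $\cG_j(n)$, and all other subtrees that branch off the path from the root to $x$, including at $x$, are short.

\begin{lem}\label{fat}
If $4^j\leq n$, then $\bP(T\in\cG_j(n))\geq p_ne^{-C2^j}$. Every tree in $\cG_j(n)$ has at least $2^jv(n)$ vertices and height less than $(K+3)n$.
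\end{lem}
\begin{proof}
The deterministic claims follow by induction, as $l_i\leq2n4^{-i}$ for $i\leq j$. Trees in $\cG_j(n)$ are not short, so the vertex $x$ in the definition is unique. Writing $\bP(T\in\cG_j(n))=x_jp_n$, we get
\[x_{j+1}p_n=\sum_{i<l_j}f'(1-p_n)^i\,\tfrac12f''(1-p_n)(x_jp_n)^2\geq c4^{-j}x_j^2p_n.\]
Hence $2^{-j-1}\log x_{j+1}\geq2^{-j}\log x_j-C(j+1)2^{-j}$, and $x_0\geq c$.
\end{proof}

The following quantity will control mean exit times. In a tree of height at least $n$, call a vertex of generation at most $n$ live if its subtree reaches generation $n$, and dead otherwise. For a live $z\neq\rho$, go through the siblings of $z$ in cyclic order, starting after $z$ and stopping at the next live vertex (possibly $z$ itself). Let $G_z$ be the total size of the subtrees of the dead siblings passed on the way. Let $W_n$ be the maximum of $\sum_zG_z$ over paths from the root to generation $n$, with $W_0:=0$.

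\begin{lem}\label{Wlem}
For $R\in\mathbb{N}$ and $\lambda>0$, we have $\bP(W_R(T^*)\geq\lambda v(R))\leq Ce^{-c\lambda}$.
\end{lem}
\begin{proof}
Define $\theta$ by $e^\theta-1=p_R/(2R)$, and set
\[\delta_n:=\bE(e^{\theta|T|}-1;H<n),\qquad u_n:=\bE(e^{\theta|T|};H<n)=1-p_n+\delta_n.\]
Then $u_{n+1}=e^\theta f(u_n)$ and $1-p_{n+1}=f(1-p_n)$. So $\delta_{n+1}\leq\delta_n+e^\theta-1$ as long as $u_n\leq1$. By induction, $\delta_n\leq np_R/(2R)$ and $u_n\leq1-p_n/2$ for $n\leq R$.

In a list of $D$ independent copies of $T$, let $G$ be the total size of the trees that precede the first one of height at least $n$ (or of all the trees, if there is none). For $1\leq n\leq R$,
\[\bE e^{\theta G}-1=\delta_n\sum_{i\geq1}\bP(D\geq i)u_n^{i-1}\leq\delta_n\frac{\phi(p_n/2)}{p_n/2}\leq\frac{Cp_R}{Rp_n},\]
and for $n=0$ the left-hand side vanishes. Let $F_n:=\bE(e^{\theta W_n}-1;H\geq n)$. Bounding the maximum over the live children of the root by a sum and applying (\ref{spine}) at generation one, we obtain
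\[F_{n+1}\leq(F_n+p_n)\bE e^{\theta G}-p_n\leq(1+C/R)F_n+Cp_R/R.\]
As $F_0=0$, this gives $F_R\leq Cp_R$. Since $\theta v(R)\geq c$, Markov's inequality and Lemma \ref{transfer} complete the proof.
\end{proof}

Finally, we need an exponential moment for a truncated tree. For a tree $\st$ and $j\leq R$, set $U_j(\st):=Z_j(\st)+(8R)^{-1}\sum_{i\leq j}Z_i(\st)$.

\begin{lem}\label{trunc}
Suppose that $y\geq1$ and $t\in(0,\frac1{12}]$ satisfy
\begin{equation}\label{tilt}
\bE\left(e^{2t\hat Z}-1;\hat Z\leq y\right)\leq\frac1{12R}.
\end{equation}
Let $\bar T$ be the Galton-Watson tree with offspring distribution $\bar Z:=Z\mathbf{1}_{\{Z\leq y\}}$. Then, for $j\leq R$,
\[\bE e^{tU_j(\bar T)}\leq e^{2t},\qquad\bE\left(e^{tU_j(\bar T)}-1-tU_j(\bar T)\right)\leq t/2.\]
\end{lem}
\begin{proof}
Let $\psi_j:=\log\bE e^{tU_j(\bar T)}$ and $M_j:=t\bE U_j(\bar T)\leq5t/4$. Then $\psi_0=M_0$,
\[\psi_{j+1}=\frac t{8R}+\log\bE e^{\psi_j\bar Z},\qquad M_{j+1}=\frac t{8R}+M_j\bE\bar Z.\]
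For $x\in[0,2t]$, the inequality $e^u-1-u\leq u(e^u-1)$ and (\ref{tilt}) give $\log\bE e^{x\bar Z}\leq x\bE\bar Z+x/(12R)$. By induction, $0\leq\psi_j-M_j\leq jt/(6R)$ and $\psi_j\leq2t$. Consequently $e^{\psi_j}-1-M_j\leq4t^2+t/6\leq t/2$.
\end{proof}

\section{Exit time estimates}\label{exit}

In this section the walk starts from the root, so $\tau_R$ is the hitting time of generation $R$. We write $P^{\st}$ and $E^{\st}$ for the walk on another tree $\st$, with $\tau_R=\infty$ if $\st$ has height less than $R$. We use two standard facts about walks on trees (see \cite{LP}, Chapter 2). The steps of the walk along the edges of a subtree form a simple random walk on that subtree. The mean time to cross an edge is $2k-1$, where $k$ is the number of vertices on the side from which the walk starts.

Let $\sigma_n$ be the hitting time of $b_n$. Then
\begin{equation}\label{sigmamean}
E_\rho\tau_n\leq E_\rho\sigma_n\leq2nS_n.
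\end{equation}
From $b_j$, the walk reaches $\rho$ before $b_{2j}$ with probability $\frac12$. Considering $n$ successive round trips gives
\begin{equation}\label{round}
P_\rho(\sigma_{2j}>nt)\geq\left(\tfrac12P_\rho(\sigma_j>t)\right)^n,\qquad\forall j,n\in\mathbb{N},\ t>0.
\end{equation}
We also need the following bound, which is established in the proof of \cite{CK}, Theorem 1.2:
\begin{equation}\label{cktail}
\mathbb{P}\left(\sigma_{ns}\leq cnh(s)\right)\leq e^{-cn},\qquad\forall n,s\in\mathbb{N}.
\end{equation}

\begin{propn}\label{taulower}
For $R\in\mathbb{N}$ and $\lambda\geq1$,
\begin{align}
\bE P^T_\rho\left(\tau_R\leq cRv(R/\lambda)\right)&\leq Cp_Re^{-c\lambda},\label{taulowerT}\\
\mathbb{P}\left(\tau_R\leq cRv(R/\lambda)\right)&\leq Ce^{-c\lambda}.\label{taulower*}
\end{align}
\end{propn}
\begin{proof}
The bounds are trivial for $\lambda\leq8$. They also hold for $\lambda>R$, because $\tau_R\geq R$. Otherwise let $k:=\lfloor R/2\rfloor$. To reach generation $R$, the walk must hit some $x$ with $|x|=k$ and $H(T_x)\geq R-k$. The hitting time of $x$ does not depend on $T_x$, so (\ref{spine}) yields
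\[\bE P^T_\rho(\tau_R\leq t)\leq p_{R-k}\,\mathbb{P}(\sigma_k\leq t).\]
Now (\ref{cktail}), with $s=\lceil R/\lambda\rceil$ and $n=\lfloor k/s\rfloor\geq\lambda/12$, gives (\ref{taulowerT}). Lemma \ref{transfer} then gives (\ref{taulower*}).
\end{proof}

The other estimates rest on a recursion. Fix a tree and a target generation $R$, and attach an auxiliary parent to the root. Start the walk from a vertex $y$ with $|y|\leq R$, and stop it when it hits generation $R$ or the parent of $y$. Let $\pi_y$ be the probability that it stops in generation $R$, and $m_y$ the mean duration. Thus $(\pi_y,m_y)=(1,0)$ if $|y|=R$, and $(\pi_y,m_y)=(0,2|T_y|-1)$ if $y$ is dead. For $|y|<R$, conditioning on the first step gives
\begin{equation}\label{rec}
\pi_y=\frac{\sum_z\pi_z}{1+\sum_z\pi_z},\qquad m_y=\frac{1+\sum_z(1+m_z)}{1+\sum_z\pi_z},
\end{equation}
where the sums are over the children of $y$. In the original tree, if its height is at least $R$, the same computation gives $E_\rho\tau_R=\sum_z(1+m_z)/\sum_z\pi_z$, with sums over the children of $\rho$. Hence
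\begin{equation}\label{ratio}
E_\rho\tau_R\leq m_\rho/\pi_\rho\leq2E_\rho\tau_R.
\end{equation}

\begin{propn}\label{tauupper}
For $R\in\mathbb{N}$ and $\lambda\geq1$,
\[\bP\left(E_\rho\tau_R\geq\lambda h(R)\right)\leq Ce^{-c\lambda},\qquad\mathbb{P}\left(\tau_R\geq\lambda^2h(R)\right)\leq Ce^{-c\lambda}.\]
\end{propn}
\begin{proof}
For live $y$, put $e_y:=m_y/\pi_y$. A live $z\neq\rho$ has $\pi_z\geq1/R$, by comparison with a single path. Each dead child of a live vertex $y$ is counted in exactly one $G_z$. So, with sums and maxima over the live children of $y$, (\ref{rec}) gives
\[e_y\leq\frac{\sum_z(m_z+2+2G_z)}{\sum_z\pi_z}\leq\max_z\left\{e_z+2R(1+G_z)\right\}.\]
It follows that $e_y\leq2R(R+W_R)$ for every live $y$.

Let $u(y)$ be the mean hitting time of generation $R$ from $y$. If $z$ is live and has parent $y$, then $u(z)=\pi_ze_z+(1-\pi_z)u(y)$. With (\ref{ratio}), this shows that $u\leq2R(R+W_R)$ on live vertices. A maximal dead subtree has at most $W_R$ vertices and height less than $R$, so the walk leaves it in mean time at most $2RW_R$. Therefore $\max_{|y|\leq R}u(y)\leq4R(R+W_R)$, and Lemma \ref{Wlem} gives
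\[\bP\left(\max_{|y|\leq R}u(y)\geq\lambda h(R)\right)\leq Ce^{-c\lambda}.\]
Off this event, the Markov property gives $P_\rho(\tau_R>j\lceil2\lambda h(R)\rceil)\leq2^{-j}$ for all $j$. Both claims follow.
\end{proof}

The lower tail of the mean exit time is more delicate, because a tree that branches often pushes the walk outwards. We show by a bootstrap that this is never cheaper than having small volume.

\begin{propn}\label{meanlower}
For $R\in\mathbb{N}$ and $1\leq\lambda\leq R$,
\[\bP\left(E_\rho\tau_R\leq cR\lambda v(R/\lambda)\right)\leq Ce^{-c\lambda}.\]
\end{propn}
\begin{proof}
Let $t:=c_0R\lambda v(R/\lambda)$, with $c_0$ to be chosen. Given a target generation, call $y$ fast if $\Delta_y:=t\pi_y-m_y>0$. Let $q_n$ be the probability that the root of $T$ is fast for the target generation $n$, and put $\delta_n:=q_n/p_n\leq1$. By (\ref{ratio}) and Lemma \ref{transfer}, it is enough to prove that $\delta_R\leq Ce^{-c\lambda}$.

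\emph{A recursive inequality.} By (\ref{rec}),
\[\Delta_y=\frac{\sum_z(\Delta_z-1)-1}{1+\sum_z\pi_z}.\]
So a fast vertex below the target generation has a fast child, and $q_n$ is non-increasing. Suppose that $y$ is fast and has exactly one fast child $z$. Let $w_y$ be the total size of the subtrees of its dead children. Then $\Delta_y\leq(\Delta_z-w_y)/(1+\pi_z)$. Since $\Delta_z\leq t\pi_z$, this implies
\begin{equation}\label{single}
\Delta_y\leq\Delta_z-w_y,\qquad\Delta_y^{-1}\geq\Delta_z^{-1}+t^{-1}.
\end{equation}

Let $2\leq k\leq n$ and $k':=\lfloor k/2\rfloor$, and suppose that the root is fast for the target $n+k$. There are two cases. In the first, some vertex of generation less than $k$ has two or more fast children. This has probability at most $kq_n\phi(q_n)$, since the probability that a $\mathrm{Bin}(Z,q)$ variable is at least $2$ equals $1-f(1-q)-qf'(1-q)\leq q\phi(q)$.

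In the second case there is a path $\rho=x_0,\dots,x_k$ in which $x_{j+1}$ is the only fast child of $x_j$. By (\ref{single}), $\sum_{j<k'}w_{x_j}\leq\Delta_{x_{k'}}\leq2t/k$. Subtrees of height less than $n$ that branch off this path are dead. By (\ref{spine}), the second case therefore has probability at most $q_n\omega(n,k)$, where $\omega(n,k)$ is the probability that the side trees of $b_0,\dots,b_{k'-1}$ of height less than $n$ have total size at most $2t/k$.

With $\beta:=3\gamma/4$, Lemma \ref{philem} now gives a constant $C_1\geq1$, independent of $t$, such that
\begin{equation}\label{boot}
\delta_{n+k}\leq C_1\delta_n\left(\delta_n^\beta+\omega(n,k)\right).
\end{equation}

\emph{Iteration.} Fix $\eta\in(0,1)$ with $(1+\eta)^5\leq1+\beta/2$, and let $l(n):=\lambda(n/R)^5$. Let $l_0$ be a large constant. We may assume that $\lambda\geq l_0$. Then $n_0:=\lceil R(l_0/\lambda)^{1/5}\rceil$ satisfies $l_0\leq n_0\leq R$ and $l_0\leq l(n_0)\leq32l_0$.

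Take $n_0\leq n\leq R$, $l=l(n)$ and $k=\lfloor\eta n\rfloor$. Since $n/l=(R/\lambda)(R/n)^4\geq1$, (\ref{potter}) gives
\begin{equation}\label{tbound}
t\leq Cc_0\,n\,l\,v(n/l).
\end{equation}
Put $s:=\lceil n/l\rceil$. If $l_0$ is large, then $Ks\leq n$ and $\lfloor k'/s\rfloor\geq\eta l/16$. By Lemma \ref{good}, the total size in the definition of $\omega(n,k)$ is at least $c\eta lv(s)$ with probability at least $1-e^{-c\eta l}$. By (\ref{tbound}), we can fix $c_0$, independently of $l_0$, so that $c\eta lv(s)>2t/k$. Thus $\omega(n,k)\leq e^{-c_1l(n)}$, with $c_1>0$ independent of $l_0$.

Let $A:=2\beta^{-1}\log(2C_1)$ and $\varepsilon:=A/l_0$. By (\ref{tbound}) and (\ref{potter}), $t\leq Cl_0^{-1/2}h(n_0)$. If the root is fast for the target $n_0$, then $P^T_\rho(\tau_{n_0}\leq2t)\geq\frac12$ by (\ref{ratio}). So (\ref{taulowerT}) allows us to fix $l_0$ so large that $\delta_{n_0}\leq e^{-32A}\leq e^{-\varepsilon l(n_0)}$, and also $\beta\varepsilon\leq c_1$. If $\delta_n\leq e^{-\varepsilon l(n)}$, then (\ref{boot}) yields
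\[\delta_{n+k}\leq2C_1e^{-(1+\beta)\varepsilon l(n)}\leq e^{-(1+\beta/2)\varepsilon l(n)}\leq e^{-\varepsilon l(n+k)}.\]
By induction, $\delta_n\leq e^{-\varepsilon l(n)}$ for some $n\in[R/2,R]$. Hence $\delta_R\leq q_n/p_R\leq Ce^{-\varepsilon\lambda/32}$.
\end{proof}

\section{Transition density estimates}\label{td}

Let $Q$ be the transition operator of $X$ on $L^2(\mu)$, and $\mathcal{E}(u,u):=\langle u,(1-Q)u\rangle$ the sum of the squared increments of $u$ over the edges. With $\chi_x:=\mathbf{1}_{\{x\}}/\mu(\{x\})$, we have $\hk_k(x,x)=\int s^k\nu_x(ds)$, where $\nu_x$ is the spectral measure of $\chi_x$. This measure is symmetric because $T^*$ is bipartite. In particular, $\hk_{2m}(x,x)$ is non-increasing in $m$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\hk_{2m}(\rho,\rho)\geq P_\rho(X_m\in A)^2/\mu(A),\qquad\forall A\subseteq T^*\mbox{ finite and non-empty}.
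\end{equation}

For upper bounds we use
\[\Gamma_m(x):=\inf\{\mathcal{E}(u,u)+m^{-1}\|u\|_2^2:u(x)=1\}.\]
We have $\Gamma_m(x)^{-1}=\int(1-s+m^{-1})^{-1}\nu_x(ds)$, and $s^{2m}(1-s+m^{-1})\leq3/(2m)$ on $[0,1]$. Therefore
\begin{equation}\label{cap}
\hk_{2m}(x,x)\leq\frac3{m\Gamma_m(x)}.
\end{equation}
If there are $w$ vertices within distance $r$ of $x$, then either $u\geq\frac12$ on all of them or $\mathcal{E}(u,u)\geq1/(4r)$. So
\begin{equation}\label{capvol}
\Gamma_m(x)\geq\tfrac14\min\{1/r,w/m\}.
\end{equation}

For a finite tree $\st$, define $\Cp_m(\st)$ by the same variational problem on $\st$ with an auxiliary parent attached to its root, imposing $u=1$ at the auxiliary vertex and using the counting measure on $\st$ in place of $\mu$. These quantities obey the parallel and series laws. That is, if subtrees $\st_1,\dots,\st_k$ are rooted at children of a descendant $y$ of $x$ (possibly $y=x$), then
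\begin{equation}\label{series}
\Gamma_m(x)^{-1}\leq d(x,y)+\left(\textstyle\sum_i\Cp_m(\st_i)\right)^{-1},
\end{equation}
and likewise with $\Cp_m$ on the left and $x$ the auxiliary vertex.

\begin{lem}\label{caplem}
If $4^j\leq n$, $m\leq h(n)$ and $\st\in\cG_j(n)$, then $\Cp_m(\st)\geq c2^j/n$.
\end{lem}
\begin{proof}
Let $r_j$ be the supremum of $\Cp_m(\st)^{-1}$ over $\cG_j(n)$. The argument for (\ref{capvol}) gives $r_0\leq Cn$, and (\ref{series}) gives $r_{j+1}\leq l_j+r_j/2$. Thus $2^{j+1}r_{j+1}\leq2^jr_j+4n2^{-j}$.
\end{proof}

\begin{propn}\label{hkupper}
For $m,l\in\mathbb{N}$,
\[\bP\left(\hk_{2m}(\rho,\rho)>Cl\,\cI(m/l^2)/m\right)\leq e^{-cl}.\]
\end{propn}
\begin{proof}
Suppose that $l^2\leq m$, and let $s:=\lceil\cI(m/l^2)\rceil$. By Lemma \ref{good}, with probability at least $1-e^{-cl}$ there are at least $clv(s)$ vertices within distance $(K+1)ls$ of $\rho$. Since $m\leq l^2h(s)$, (\ref{capvol}) gives $\Gamma_m(\rho)\geq c/(ls)$, and we apply (\ref{cap}). If $l^2>m$, then $l\,\cI(m/l^2)=\sqrt{p_1m}$, and the bound holds surely by (\ref{capvol}) applied to the first $\lceil\sqrt m\rceil$ backbone vertices.
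\end{proof}

The next proposition is the main estimate behind Theorem \ref{testthm}. The first two terms of the bound correspond to the two ways in which the transition density can be small. The other two will turn out to be negligible.

\begin{propn}\label{hklower}
Let $\theta:=1-\gamma/8$. For $3\leq\lambda\leq m$, writing $a_m:=a(\cI(m))$,
\begin{align*}
\bP\left(\hk_{2m}(\rho,\rho)<\frac c{\lambda v(\cI(m))}\right)\leq{}&Ce^{-c\lambda}+C\,\cI(m/\log\lambda)\bar F(\lambda a_m)\\
&+C\,\cI(m)\left\{\lambda^{-2}\bar F(a_m)+\lambda^{-\gamma/2}\bar F(\lambda^\theta a_m)\right\}.
\end{align*}
\end{propn}
\begin{proof}
We may assume that $\lambda$ is large. By (\ref{taulower*}), there is a constant $K_1\geq1$ such that $R:=\lceil K_1\cI(m)\rceil$ satisfies $\mathbb{E}e^{-\tau_R/m}\leq\frac1{24}$. Put
\[y_0:=a(R),\qquad y_1:=\lambda^\theta y_0,\qquad y_2:=\lambda y_0.\]
Note that $R\asymp\cI(m)$ and $y_0\geq a_m$. We will bound the probability of
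\[F:=\left\{\hk_{2m}(\rho,\rho)<(320\lambda v(R))^{-1}\right\}.\]

\emph{Step 1: a set that holds the walk.} Call a tree $\st$ slow if $E^{\st}_\rho e^{-\tau_R/m}\leq\frac16$. This depends only on its first $R$ generations, and $T^*$ fails to be slow with probability at most $\frac14$.

Declare $\rho$ to be explored. Whenever $x$ is explored and $T^*_x$ is not slow, declare all descendants of $x$ at distance $R$ to be explored too. The block of an explored vertex consists of that vertex and its descendants at distance less than $R$. Let $A$ be the union of the blocks. The explored backbone vertices are $b_0,b_R,\dots,b_{JR}$, where $\bP(J\geq j)\leq4^{-j}$. An explored vertex off the backbone gives rise to a number of new ones distributed as
\[\xi:=Z_R\mathbf{1}_{\{T\text{ is not slow}\}},\]
and $\bE\xi\leq\frac14$ by (\ref{spine}). In particular $A$ is finite.

Let $\tau$ be the exit time from $A$ and $u(y):=E_ye^{-\tau/m}$. Let $\mathcal{X}$ be the set of explored $x$ for which $T^*_x$ is slow and has height at least $R$. The subtrees of these vertices are disjoint, and the walk can leave $A$ only by reaching depth $R$ in one of them. Let $M=u(x)$ be the maximum of $u$ on $\mathcal{X}$. Then $u\leq M$ at $\rho$, and at the parent of $x$ if there is one.

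Consider an excursion from $x$ into $T^*_x$, stopped when it returns or reaches depth $R$, and let $\zeta$ be its duration. Let $e_1$ and $e_2$ be the expectations of $e^{-\zeta/m}$ on the events that it reaches depth $R$ and that it returns, respectively. Conditioning on the first step shows that $M$ is at most a convex combination of $M$ and $e_1+e_2M$, with positive weight on the latter. Hence $M\leq e_1/(1-e_2)$. The right-hand side equals $E^{T^*_x}_xe^{-\tau_R/m}\leq\frac16$. So $P_\rho(\tau\leq m)\leq e/6<\frac12$, and (\ref{cs}) gives
\begin{equation}\label{FA}
F\subseteq\{\mu(A)>80Ry_2\}.
\end{equation}

We now define three events:
\begin{itemize}
\item[$B_1$:] some backbone vertex of $A$ has more than $y_2$ children;
\item[$B_2$:] two backbone vertices of $A$ have more than $y_1$ children;
\item[$B_3$:] some vertex of $A$ off the backbone has more than $y_1$ children.
\end{itemize}
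Let $B$ be their union.

\emph{Step 2: the volume of $A$ off $B$.} Let $\varepsilon_R:=R\bar F(y_0)$, which is at most $C$ by Lemma \ref{philem}, and
\[t:=\min\left\{\frac{c}{y_0},\ \frac1{2y_1}\log\left(1+\frac1{24\varepsilon_R}\right)\right\}.\]
(If $\varepsilon_R=0$, the second entry is omitted.) If $c$ is small, then $t\leq\frac1{12}$ and $\bE(e^{2t\hat Z}-1;\hat Z\leq y_0)\leq Cty_0/R\leq1/(24R)$. The range $y_0<\hat Z\leq y_1$ contributes at most $(e^{2ty_1}-1)\varepsilon_R/R\leq1/(24R)$. So (\ref{tilt}) holds with $y=y_1$. Moreover, for large $\lambda$,
\begin{equation}\label{ty}
e^{-ty_2}\leq e^{-c\lambda}+\left(1+\frac1{24\varepsilon_R}\right)^{-\lambda^{\gamma/8}/2}\leq e^{-c\lambda}+C\varepsilon_R\lambda^{-2}.
\end{equation}

Let $Y:=\sum_{j\leq R}Z_j$ and $V:=\xi+Y/(8R)$. Then $V\leq U_R$ and $\bE V\leq\frac12$. List the $N$ explored vertices off the backbone in breadth-first order. The first $R$ generations of their subtrees are the first $N$ terms of an i.i.d.\ sequence of copies of those of $T$. Denote the corresponding values of $\xi$ and $V$ by $\xi_i$ and $V_i$. Counting explored vertices gives
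\[N=\sum_{j<J}\left(Z_R(T^*_{b_{jR}})-1\right)+\sum_{i\leq N}\xi_i.\]
Since $\mu(A)$ is at most twice the sum of $Y(T^*_x)$ over explored $x$, it follows that
\[\frac{\mu(A)}{16R}\leq\sum_{j\leq J}U_R(T^*_{b_{jR}})+\sum_{i\leq N}(V_i-1)=:\Xi_1+\Xi_2.\]

Let $\mathcal{N}$ be the event that no vertex of $T$ of generation less than $R$ has more than $y_1$ children. On $\mathcal{N}$, the first $R$ generations of $T$ and $\bar T$ agree under the natural coupling. As $e^x-1-x$ increases on $[0,\infty)$, Lemma \ref{trunc} gives
\[\bE(e^{tV};\mathcal{N})\leq1+t\bE V+t/2\leq e^t.\]
So $\prod_{i\leq n}e^{t(V_i-1)}\mathbf{1}_{\mathcal{N}_i}$ is a supermartingale, where $\mathcal{N}_i$ is the event $\mathcal{N}$ for the $i$th tree. The maximal inequality yields $\bP(\Xi_2>y_2,B^c)\leq e^{-ty_2}$.

For $\Xi_1$, let $\mathcal{M}_n$ be the event that none of the situations described in $B_1,B_2,B_3$ occurs in the blocks of $b_0,b_R,\dots,b_{nR}$, whether or not these vertices are explored. The backbone contributes at most $2$ to each $U_R(T^*_{b_{jR}})$, and each side tree contributes its value of $U_i$ for some $i<R$. On $\mathcal{M}_n$, at most one backbone vertex has more than $y_1$ children, and it has at most $y_2$. Conditioning on $(D_i)$ and using Lemma \ref{trunc} and (\ref{tilt}), we find that
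\[\bE\left(e^{t\sum_{j\leq n}U_R(T^*_{b_{jR}})};\mathcal{M}_n\right)\leq e^{2t(n+1)}e^{2ty_2}\left(1+\frac1{12R}\right)^{(n+1)R}\leq2^{n+1}e^{2ty_2}.\]
By the Markov and Cauchy--Schwarz inequalities,
\[\bP(\Xi_1>4y_2,B^c)\leq\sum_{n\geq0}\bP(J=n)^{1/2}\left(2^{n+1}e^{-2ty_2}\right)^{1/2}\leq Ce^{-ty_2}.\]
Combining these bounds with (\ref{FA}) and (\ref{ty}) gives
\[\bP(F\setminus B)\leq Ce^{-c\lambda}+CR\lambda^{-2}\bar F(y_0).\]

\emph{Step 3: the events $B_2$ and $B_3$.} Let $q:=R\bar F(y_1)$. By Lemma \ref{philem}, $q\leq C\lambda^{-3\theta\gamma/4}\leq C\lambda^{-\gamma/2}$. If the two vertices in $B_2$ lie in the blocks of $b_{jR}$ and $b_{j'R}$, with $j\leq j'$, then $T^*_{b_{iR}}$ is not slow for any $i<j'$ with $i\neq j$. By independence,
\[\bP(B_2)\leq\sum_{j\leq j'}4^{1-j'}q^2\leq Cq\lambda^{-\gamma/2}.\]

Now fix $i\in[jR,(j+1)R)$ and a side tree of $b_i$. Take its vertices that lie below generation $(j+1)R$ of $T^*$, together with all the blocks obtained by running the exploration from its vertices in that generation. Since $\bE\xi\leq\frac14$, Wald's identity shows that the mean number of these vertices with more than $y_1$ children is at most $3R\,\bP(Z>y_1)\leq3q/y_1$. The event $\{J\geq j\}$ is independent of $\mathcal{B}_i$. Hence, by Lemma \ref{philem},
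\[\bP(B_3\setminus B_1)\leq\sum_{j\geq0}4^{-j}R\,\bE(\hat Z;\hat Z\leq y_2)\frac{3q}{y_1}\leq Cq\,\frac{y_2}{y_1}\,R\phi(1/y_2)\leq Cq\lambda^{-\gamma/2}.\]

\emph{Step 4: the event $B_1$.} Here we keep the walk away from the vertex of large degree. Let $r:=\cI(m/\log\lambda)$, and define
\[F_i':=\{P_\rho(\sigma_i>m)<\lambda^{-1/4}\},\qquad F_i'':=\{S_i>\lambda^{1/2}v(R)\}.\]
Applying (\ref{cs}) to $\mathcal{B}_0\cup\dots\cup\mathcal{B}_{i-1}$, whose measure is at most $2S_i$, shows that $F\subseteq F_i'\cup F_i''$ for every $i\geq0$. The events $F_i'$, $F_i''$ and $\{J\geq\lfloor i/R\rfloor\}$ depend only on the first $i$ bushes. Therefore
\[\bP(F\cap B_1)\leq\bar F(y_2)\sum_{i\geq0}\left(\bP(F_i')+\min\left\{\bP(F_i''),4^{-\lfloor i/R\rfloor}\right\}\right).\]

Let $n:=\lfloor\frac16\log\lambda\rfloor$, so that $4^{-n}\geq\lambda^{-1/4}$. By (\ref{round}), $F_i'$ implies that $P_\rho(\sigma_{\lfloor i/2\rfloor}\leq m/n)\geq\frac12$. Markov's inequality and (\ref{cktail}), with $s=\lceil Cr\rceil$, give $\bP(F_i')\leq Ce^{-ci/r}$. These terms sum to at most $Cr$.

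By Lemma \ref{thin}(b) and the regular variation of $v$, there is an $\varepsilon>0$ such that $\bP(F_i'')\leq C\lambda^{-2\varepsilon}i/R$. Bounding the minimum by the geometric mean, the remaining terms sum to at most $CR\lambda^{-\varepsilon}\leq Cr$. Thus $\bP(F\cap B_1)\leq Cr\bar F(y_2)$, which completes the proof.
\end{proof}

The last result of this section shows that the scale $\cI(m/\log\lambda)$ is the right one.

\begin{lem}\label{hub}
There is a constant $c_*>0$ with the following property. Suppose that $4\leq\lambda\leq m$ and $1\leq i\leq\cI(c_*m/\log\lambda)$, that $\cT(i,i)$ holds, and that $b_i$ has at least $\lambda$ side trees in $\cG_0(\lceil\cI(m)\rceil)$. Then
\[\hk_{2m}(\rho,\rho)\leq\frac C{\lambda v(\cI(m))}.\]
\end{lem}
\begin{proof}
Let $m':=\lfloor m/2\rfloor$, and let $\bar p$ be the transition density of the walk killed at $b_i$. The strong Markov property gives
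\[\hk_m(\rho,\cdot)=E_\rho\left(\hk_{m-\sigma_i}(b_i,\cdot);\sigma_i\leq m'\right)+Q^{m-m'}\bar p_{m'}(\rho,\cdot).\]
Taking $L^2(\mu)$ norms, we obtain
\[\hk_{2m}(\rho,\rho)\leq2\hk_{2m'}(b_i,b_i)+2\bar p_{2m'}(\rho,\rho).\]
By Lemma \ref{caplem} and (\ref{series}), $\Gamma_{m'}(b_i)\geq c\lambda/\cI(m)$. Since $\cI(m)/m=1/v(\cI(m))$, (\ref{cap}) bounds the first term as required.

On $\cT(i,i)$, the first $i$ bushes lie within distance $2i$ of $b_i$ and have measure at most $2C_0v(i)$. So $\|u\|_2^2\leq4C_0h(i)\mathcal{E}(u,u)$ for every $u$ supported on them. By bipartiteness, the killed transition operator on these bushes has norm at most $1-(4C_0h(i))^{-1}$. Also $\sum_k\bar p_{2k}(\rho,\rho)=i$, and the terms are non-increasing, so $\bar p_{2\lfloor m/4\rfloor}(\rho,\rho)\leq4i/m$. Hence
\[\bar p_{2m'}(\rho,\rho)\leq\frac{4i}m\exp\left\{-\frac m{12C_0h(i)}\right\}\leq\frac{4\cI(m)}{\lambda m},\]
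if we take $c_*:=1/(12C_0)$.
\end{proof}

\section{Moments and fluctuations}\label{fluct}

\begin{proof}[Proof of Theorem \ref{annthm}]
The upper bounds for the exit times follow from Proposition \ref{tauupper}. The upper bound for the transition density follows from Proposition \ref{hkupper}, since $l\,\cI(m/l^2)/m\leq l/v(\cI(m))$. For large $\lambda$, the choice $R=\lceil\lambda\cI(m)\rceil$ satisfies $cRv(R/\lambda)\geq m$. So (\ref{taulower*}) gives
\[\mathbb{P}\left(\max_{k\leq m}d(\rho,X_k)\geq\lambda\cI(m)\right)\leq Ce^{-c\lambda},\]
which yields the upper bound for the displacement. The lower bound for $\mathbb{E}(\tau_R^\beta)$ also follows from (\ref{taulower*}). The other lower bounds hold for small $\beta$ by \cite{CK}, Theorem 1.2, and hence for all $\beta$ by Jensen's inequality.
\end{proof}

We next reduce the almost-sure statements to bounds at the root.

\begin{lem}\label{zeroone}
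The upper and lower limits in Theorem \ref{lilthm}(a),(b) and Theorem \ref{testthm} are almost surely equal to deterministic constants in $[0,\infty]$ that do not depend on $x$.
\end{lem}
\begin{proof}
Fix $x$, take any $j$ such that $x$ is not a strict descendant of $b_j$, and let $T':=T^*_{b_j}$. The steps of $X$ along edges of $T'$ form a simple random walk $X'$ on $T'$ started from $b_j$. For large $R$ we have $\tau_R=\tau'_{R-d(x,b_j)}+N_R$, where $\tau'$ refers to $X'$, and $N_R$ counts the steps before $\tau_R$ along the finitely many other edges. The resistance from any point of a ball of radius $R$ to its complement is $O(R)$, so $E_xN_R=O(R)$. By monotonicity and the Borel--Cantelli lemma, $N_R=O(R^2)$ almost surely.

The normalising functions in Theorem \ref{lilthm}(a) are regularly varying with index at least $3$. So the four limits are the same for $(T^*,X)$ and $(T',X')$. If the walk is generated by independent stacks of instructions at the vertices, then $(T',X')$ depends only on the bushes $\mathcal{B}_i$, $i\geq j$, and their stacks. Kolmogorov's zero-one law therefore applies.

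For the transition density, it is enough to show that $\hk_{2m}(x,x)\sim p^{T'}_{2m}(b_j,b_j)$. By \cite{CK}, Theorem 1.4, $\hk_{2m}(\rho,\rho)=m^{-\delta+o(1)}$ almost surely, with $\delta:=\alpha/(2\alpha-1)\in(0,1)$. Let $\Pi$ be the spectral projection of $Q$ onto $(0,1]$, so that $\hk_{2m}(x,x)=2\|\Pi Q^m\chi_x\|_2^2$. Since $(u(x)-u(y))^2\leq d(x,y)\mathcal{E}(u,u)$ for all $u$, and $s^{2m}(1-s)\leq1/(2m)$ on $[0,1]$,
\[\|\Pi Q^m(\chi_x-\chi_y)\|_2^2\leq\frac{d(x,y)}{2m}.\]
As $\delta<1$, it follows that $\hk_{2m}(x,x)\sim\hk_{2m}(y,y)$ for all $x,y$.

By induction, it remains to compare $u_m:=\hk_{2m}(b_1,b_1)$ with $u'_m:=p^{T'}_{2m}(b_1,b_1)$ when $j=1$. Let $\Phi$ and $\Psi$ be their generating functions. Decomposing into excursions from $b_1$ gives $1/\Phi(z)=1/\Psi(z)+(1-z)\Theta(z)$, where the coefficients of $\Theta$ are the tail probabilities of half the length of an excursion into $\mathcal{B}_0$. These decay exponentially. Thus $\Psi-\Phi=\Theta\cdot(1-z)\Phi\Psi$.

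The spectral representation gives $0\leq u_{m-1}-u_m\leq Cu_{\lfloor m/2\rfloor}/m$ for $m\geq4$, and likewise for $u'$. Split the convolution at $m/2$, and in each half let the difference fall on the factor with the larger index. This shows that the $m$th coefficient of $(1-z)\Phi\Psi$ is at most $m^{-2\delta+o(1)}$ in absolute value. Hence $u'_m-u_m=o(u_m)$.
\end{proof}

We now define the environments that produce the fluctuations. Let $R_k:=\lceil e^{k^2}\rceil$ and $N_k:=\lceil\varepsilon\log k\rceil$, where $\varepsilon>0$ is a small constant, so that $N_k\asymp\ell_{R_k}$. For large $k$, put
\[s_k:=\lfloor R_k/N_k\rfloor,\qquad L_k:=\lfloor R_k/2\rfloor,\qquad n_k:=\lfloor L_k/(K+3)\rfloor,\qquad j_k:=\lceil\log_2N_k\rceil.\]
By Lemma \ref{thin}(b), with $s=\lceil R_k/k\rceil$, and the Borel--Cantelli lemma, almost surely for large $k$,
\begin{equation}\label{early}
S_{R_{k-1}}\leq v(s_k),\quad\mbox{and all side trees of $b_i$, $i<R_{k-1}$, have height less than }L_k.
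\end{equation}

Let $\mathcal{A}_k$ be the event that $\cT(R_k-R_{k-1},s_k)$ holds for the tree $T^*_{b_{R_{k-1}}}$. Let $\mathcal{F}_k$ be the event that exactly one of the side trees of the vertices $b_i$, $R_{k-1}\leq i<R_k$, has height at least $n_k$, that this tree belongs to $\cG_{j_k}(n_k)$, and that it is attached to a $b_i$ with $i<R_{k-1}+\lceil n_k4^{-j_k}\rceil$. Each of the sequences $(\mathcal{A}_k)$ and $(\mathcal{F}_k)$ is independent. Lemma \ref{thin}(a) gives $\bP(\mathcal{A}_k)\geq e^{-CN_k}$, and Lemmas \ref{philem} and \ref{fat} give
\[\bP(\mathcal{F}_k)\geq n_k4^{-j_k}f''(1-p_{n_k})\,\bP(T\in\cG_{j_k}(n_k))\,f'(1-p_{n_k})^{R_k}\geq e^{-CN_k}.\]
We fix $\varepsilon$ so small that $e^{-CN_k}128^{-N_k}\geq k^{-1/2}$ for large $k$. Since a series of independent $[0,1]$-valued variables diverges when the series of their means does, almost surely
\begin{equation}\label{diverge}
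\sum_k128^{-N_k}\mathbf{1}_{\mathcal{A}_k}=\sum_k128^{-N_k}\mathbf{1}_{\mathcal{F}_k}=\infty.
\end{equation}
Under $P_\rho$, the pieces of the walk between the times $\sigma_{R_{k-1}}$ and $\sigma_{R_k}$ are independent.

\begin{proof}[Proof of Theorem \ref{lilthm}]
By Lemma \ref{zeroone}, the constants $\kappa_1,\dots,\kappa_5$ exist in $[0,\infty]$, and we may take $x=\rho$. Apply Propositions \ref{taulower}, \ref{tauupper}, \ref{meanlower} and \ref{hkupper} with $R$ or $m$ equal to $2^k$, and $\lambda$ or $l$ equal to $\lceil C\log k\rceil$. The Borel--Cantelli lemma, monotonicity and regular variation give $\kappa_1,\kappa_3>0$ and $\kappa_2,\kappa_4,\kappa_5<\infty$. For the opposite bounds, take $k$ large enough for (\ref{early}) to hold, and drop the subscript $k$ from $R_k,N_k,s_k,L_k,n_k$.

\emph{Proof that $\kappa_3<\infty$.} On $\mathcal{A}_k$ we have $S_R\leq CNv(s)$. So (\ref{sigmamean}) gives $E_\rho\tau_R\leq E_\rho\sigma_R\leq CRNv(s)$, and this happens infinitely often.

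\emph{Proof that $\kappa_5>0$.} On $\mathcal{A}_k$ we can choose an integer $M\asymp N^2h(s)$ with $M\geq2E_\rho\sigma_R$. The Green density at $\rho$ of the walk killed at $b_R$ equals $R$. By the Markov property, times after $M$ contribute at most $RP_\rho(\sigma_R>M)\leq R/2$ to it. Using Karamata's theorem for the second inequality, we find that
\[\frac R2\leq\sum_{m\leq M}\hk_m(\rho,\rho)\leq C(\kappa_5+o(1))\,\ell_M\cI(M/\ell_M^2)\leq C(\kappa_5+o(1))R\]
for infinitely many $k$.

\emph{Proof that $\kappa_1<\infty$.} Consider the event that, for each $1\leq j<N$, the walk avoids $b_{(j-1)s}$ between the times $\sigma_{js}$ and $\sigma_{(j+1)s}$. Its $P_\rho$-probability is $2^{1-N}$. The Green density from $b_{js}$ of the walk killed at $b_{(j\pm1)s}$ is at most $s/2$. So, given this event, $\sigma_{(j+1)s}-\sigma_{js}$ has mean at most $2s(S_{(j+1)s}-S_{(j-1)s})$. Also $\sigma_s$ has mean at most $2sS_s$. Summing and applying Markov's inequality, we get
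\[P_\rho\left(\sigma_{Ns}-\sigma_{R_{k-1}}\leq12sS_R\right)\geq2^{-N}.\]
On $\mathcal{A}_k$ we have $12sS_R\leq CRv(s)$. By (\ref{diverge}) and independence, $\sigma_{Ns}-\sigma_{R_{k-1}}\leq CRv(s)$ infinitely often. Moreover, $E_\rho\sigma_{R_{k-1}}\leq2R_{k-1}v(s)$ by (\ref{early}), and $\sum_kR_{k-1}/R_k<\infty$. So $\sigma_{R_{k-1}}\leq Rv(s)$ eventually. Since $\tau_{Ns}\leq\sigma_{Ns}$ and $Ns\sim R$, the claim follows.

\emph{Proof that $\kappa_2,\kappa_4>0$.} On $\mathcal{F}_k$, all side trees of $b_0,\dots,b_{2L-1}$ have height less than $L$, so $\tau_{3L}\geq\sigma_{2L}$. The distinguished side tree has $w\geq Nv(n)\geq L$ vertices and is attached to some $b_i$ with $i\leq L/2$. Deleting all other side trees can only decrease $\sigma_L$ stochastically. In the resulting graph, $\sigma_L$ has mean at least $Lw$ from $\rho$, and at most $8Lw$ from any vertex of the first $L$ bushes. Thus $E_\rho\tau_{3L}\geq Lw\geq cNh(R)$, which shows that $\kappa_4>0$.

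In the same graph, the Markov property bounds the second moment of $\sigma_L$ by $16Lw$ times its mean. The Paley--Zygmund inequality gives $P_\rho(\sigma_L>Lw/2)\geq\frac1{64}$, and this bound passes to $T^*$. From $b_{R_{k-1}}$, the walk returns to $\rho$ before hitting $b_{2L}$ with probability at least $\frac12$. So, by (\ref{round}), on $\mathcal{F}_k$,
\[P_\rho\left(\sigma_{2L}-\sigma_{R_{k-1}}>cN^2h(R)\right)\geq\tfrac12128^{-N}.\]
By (\ref{diverge}) and independence, $\tau_{3L}\geq cN^2h(R)$ infinitely often.

This proves (a) and (b). Part (c) follows from (a) by inversion, because $\max_{k\leq m}d(X_0,X_k)\geq R$ if and only if $\tau_R\leq m$. Indeed, $Rv(R/\ell_R)=\ell_Rh(R/\ell_R)$ and $h(R)\ell_R^2$ are regularly varying, with asymptotic inverses $\ell_m\cI(m/\ell_m)$ and $\cI(m/\ell_m^2)$.
\end{proof}

For the integral test we need one more lemma, which disposes of the error terms in Proposition \ref{hklower}.

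\begin{lem}\label{serieslem}
Let $g$ be a gauge. Multiplying $g$ by a positive constant does not affect the convergence of $\Sigma(g)$. If $\Sigma(g)<\infty$, $\theta\in[0,1]$ and $b>(1-\theta)\gamma$, then
\[\sum_k\cI(2^k)\,g(2^k)^{-b}\,\bar F\left(g(2^k)^\theta a(\cI(2^k))\right)<\infty.\]
\end{lem}
\begin{proof}
Write $\Sigma(g)=\sum_kr_k\bar F(d_k)$, and the second series as $\sum_k\tilde r_k\bar F(\tilde d_k)$. For each of the four sequences $r,d,\tilde r,\tilde d$, the ratio of consecutive terms converges to a limit in $(1,\infty)$. The first claim follows by a bounded shift of the index.

For large $x$, let $k=k(x)$ and $\tilde k=\tilde k(x)$ be the largest indices with $d_k<x$ and $\tilde d_{\tilde k}<x$. By Fubini's theorem, the two series converge if and only if $r_{k(\hat Z)}$ and $\tilde r_{\tilde k(\hat Z)}$, respectively, are integrable. So it suffices to show that $\tilde r_{\tilde k}\leq Cr_k$ for large $x$; here constants may depend on $g$, $\theta$ and $b$. We have $\tilde k\geq k$ and $\tilde d_{\tilde k}\asymp d_k$, and therefore
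\[a(\cI(2^{\tilde k}))\leq Cg(2^{\tilde k})^{1-\theta}a(\cI(2^k)).\]
As $a$ has index $1/\gamma$, Potter's bounds give $\cI(2^{\tilde k})\leq C\cI(2^k)g(2^{\tilde k})^{b-\eta}$ for some $\eta>0$. Hence
\[\tilde r_{\tilde k}\leq C\cI(2^k)g(2^k)^{-\eta}\leq C\cI(2^k)/\log g(2^k)\leq Cr_k.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{testthm}]
The constant $\Lambda(g)$ exists by Lemma \ref{zeroone}. Put $g_*:=\liminf_{m}g(m)/\ell_m$.

\emph{The divergent case.} Suppose that $\Sigma(g)=\infty$, and let $t_k:=\cI(c_*2^k/\log g(2^k))$. For large $k$ and integers $i\in(t_{k-1},t_k]$, let $\mathcal{H}_i$ be the event that $b_i$ has at least $g(2^k)$ side trees in $\cG_0(\lceil\cI(2^k)\rceil)$. By Lemma \ref{good} and Chebyshev's inequality,
\[\bP(\mathcal{H}_i)\geq\tfrac12\bar F\left(Cg(2^k)a(\cI(2^k))\right).\]
Since $t_k-t_{k-1}\asymp\cI(2^k/\log g(2^k))$, Lemma \ref{serieslem} shows that $\sum_i\bP(\mathcal{H}_i)=\infty$. The $\mathcal{H}_i$ are independent, so infinitely many of them occur.

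The event $\cT(i,i)$ has probability at least $c$ and is independent of $(\mathcal{H}_j)_{j\geq i}$. As in the Feller--Chung lemma, decomposing according to the last $i\in[n,n']$ for which $\mathcal{H}_i$ occurs gives
\[\bP\left(\bigcup_{i=n}^{n'}\mathcal{H}_i\cap\cT(i,i)\right)\geq c\,\bP\left(\bigcup_{i=n}^{n'}\mathcal{H}_i\right).\]
Thus $\mathcal{H}_i\cap\cT(i,i)$ occurs infinitely often with positive probability. Lemma \ref{hub}, with $m=2^k$ and $\lambda=g(2^k)$, now shows that $\Lambda(g)\leq C$, where $C$ does not depend on $g$. Applying this to large multiples of $g$ gives $\Lambda(g)=0$.

\emph{The lower bound.} Suppose that $\Sigma(g)<\infty$ and $0<b<g_*$. Apply Proposition \ref{hklower} with $m=2^k$ and $\lambda=Mg(2^k)/b$, where $M$ is a large constant independent of $g$ and $b$. The first term of the bound is eventually at most $k^{-2}$. The other three are summable by Lemma \ref{serieslem}, since $2>\gamma$ and $\gamma/2>\gamma^2/8$. The Borel--Cantelli lemma and monotonicity give $\Lambda(g)\geq cb$. Hence $\Lambda(g)\geq cg_*$.

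\emph{The upper bound.} Let $m_k:=\lfloor h(n_k)\rfloor$, so that $\ell_{m_k}\sim2\log k$. On $\mathcal{F}_k$, for large $k$, Lemma \ref{caplem} and (\ref{series}) give $\Gamma_{m_k}(\rho)\geq cN_k/n_k$. By (\ref{cap}),
\[v(\cI(m_k))\,\hk_{2m_k}(\rho,\rho)\leq C/\log k.\]
Suppose that $g_*<b<\infty$, and choose $M_i\to\infty$ with $g(M_i)\leq b\,\ell_{M_i}$. Let $k_i$ be the largest $k$ with $m_k\leq M_i$. By monotonicity, $g(m_k)\leq Cb\log k$ for $k\in[\sqrt{k_i},k_i]$. The sum of $\bP(\mathcal{F}_k)\geq k^{-1/2}$ over the union of these intervals diverges. So $\mathcal{F}_k$ occurs for infinitely many such $k$, and $\Lambda(g)\leq Cb$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $Z$ has finite variance, then $a(R)\sim cR$ and $\bE\hat Z<\infty$. So $\Sigma(g)\leq\sum_k\cI(2^k)\bar F(c\cI(2^k))<\infty$ for every gauge. Part (a) follows from Theorem \ref{testthm} with $g(m)=\ell_m\vee3$ and from Theorem \ref{lilthm}(b).

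If $\alpha<2$, then Karamata's Tauberian theorem gives $\bar F(x)\asymp\phi(1/x)$. By Lemma \ref{philem} and Potter's bounds, the $k$th term of $\Sigma(g)$ is $g(2^k)^{-\gamma+o(1)}$. As $\gamma<1$, convergence implies that $\sum_kg(2^k)^{-1}<\infty$. By monotonicity, this forces $g(2^k)/k\to\infty$, and so $g(m)/\ell_m\to\infty$. Part (b) follows.

Under the assumption of (c), all the regularly varying functions involved are asymptotic to pure powers. The $k$th term of $\Sigma(g)$ is then comparable to
\[g(2^k)^{-\gamma}\left(\log g(2^k)\right)^{-\gamma/(2\alpha-1)}.\]
For $g(m)=(\log m)^{1/\gamma}\ell_m^{\,b}$, the series converges if and only if $b\gamma+\gamma/(2\alpha-1)>1$, which is the stated condition.
\end{proof}

\end{document}
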